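\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\dv}{div}

\title[Grow-up rate for a Patlak-Keller-Segel model: a short proof]
{Grow-up rate and asymptotic profile for the critical Patlak-Keller-Segel
model in a disk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radial solutions of mass $8\pi$ of the parabolic-elliptic Patlak-Keller-Segel
system in a disk concentrate at the centre in infinite time. By constructing
three-term sub- and supersolutions, Kavallaris and Souplet found their asymptotic
profile and proved that, in normalized variables, the central density grows like
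$\exp(5/2+\sqrt{2t})$. We give a short proof of this theorem, with the same
hypotheses and error terms, which needs no such construction. The problem is
reduced to solutions that increase in time. For these, a concavity property gives
the shape and two exact moment identities give the rate. The argument also shows
that the error term in the rate is optimal.

\medskip
\noindent{\it $2020$ Mathematics Subject Classification}:
Primary 35B40, 35K65, 92C17; Secondary 35B51.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Patlak-Keller-Segel model}
In the model of chemotaxis due to Patlak \cite{Pat} and to Keller and Segel
\cite{KeS}, cells of density $\rho$ diffuse and move up the gradient of a signal
$c$ which they secrete. When the signal equilibrates instantly, the model in a
bounded domain $\Omega\subset\R^2$ reads
\begin{equation}\label{PKS}
\begin{aligned}
&\rho_t=\nabla\cdot(\nabla\rho-\rho\nabla c),\qquad -\Delta c=\rho
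&&\text{in }\Omega,\\
&\partial_\nu\rho-\rho\,\partial_\nu c=0,\qquad c=0
&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
The same equations govern self-gravitating Brownian particles \cite{BN,SC}.
The mass $\int_\Omega\rho$ is conserved. In a disk, radial solutions are global if
it is less than $8\pi$ and blow up in finite time if it exceeds $8\pi$; see
\cite{BN,BKLN} and the references in \cite{KS}. At mass $8\pi$ they are global and
converge to a Dirac mass as $t\to\infty$ \cite{BKLN,OSS}. This paper concerns the
speed of that concentration.

\subsection{The radial problem with critical mass}
Let $\Omega$ be the unit disk and let $\rho$ be radial, of mass $8\pi$. The
normalized cumulative mass
\[
u(x,t)=\frac1{8\pi}\int_{|y|^2<x}\rho(y,t/4)\,dy,\qquad 0\le x\le1,
\]
solves $u_t=xu_{xx}+2uu_x$ with $u(0,t)=0$ and $u(1,t)=1$, and the central density
is $\rho(0,t)=8u_x(0,4t)$. None of the steady states $x/(x+\mu)$, $\mu>0$, meets the
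condition at $x=1$.

Biler, Karch, Lauren\c cot and Nadzieja \cite{BKLN} constructed the global solution
and showed that $\|1-u(\cdot,t)\|_{L^1}=O(1/t)$. A formal expansion by Sire and
Chavanis \cite{SC} had predicted the much faster concentration
$u_x(0,t)\sim\exp(5/2+\sqrt{2t})$. Kavallaris and Souplet \cite{KS} proved this
prediction, together with a uniform description of $u$ and its $C^1$ regularity up
to $x=0$. Their result is Theorem~\ref{main} below, and theirs is the only earlier
proof of it that we know.

\medskip
{\bf Remark 1.1.} In the whole plane, solutions with mass $8\pi$ and finite second
moment also concentrate in infinite time \cite{BCM}, but on the length scale
$(\log t)^{-1/2}$. Such solutions were constructed in \cite{GM,DDDMW}, and Buseghin
and Collot \cite{BC} have recently shown that this behaviour is universal.

\subsection{Heuristic description of the method}
The proof in \cite{KS} adds two correctors to a moving steady state. The correctors
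are obtained by inverting the linearized operator and are expanded at infinity. The
sign of the residual is then checked region by region, and the result is matched
with the boundary condition at $x=1$. This is done once for a subsolution and, with
a modified Ansatz, once for a supersolution.

We work instead with exact solutions. Put $v=1-u$. Two integrations by parts give
\begin{equation}\label{virial}
\frac{d}{dt}\int_0^1(1-x)v\,dx=-m,\qquad\text{where } m(t)=\int_0^1v^2\,dx.
\end{equation}
Suppose we know the shape $v\approx m(1-x)/(x+m)$, and let $L=\log(1/m)$. Then
$\int_0^1(1-x)v\,dx\approx e^{-L}(L-\frac32)$, and \eqref{virial} becomes
\[
\bigl(L-\tfrac52\bigr)L'\approx1,\qquad\text{that is,}\qquad
L\approx\tfrac52+\sqrt{2t}.
\]
So the leading-order shape already determines the rate, including the
constant~$\frac52$.

The shape comes from monotonicity. The equation can be written as $v_t=r_{xx}$,
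where $r$ is an explicit expression in $v$ that vanishes at both ends of $[0,1]$. If
$u_t\ge0$, then $r$ is concave, and this alone determines $v$ at each fixed time up
to a term $r/x\in[0,m]$. A second moment identity controls that term. Finally, every
solution is trapped between two solutions with $u_t\ge0$, namely those issued from
two M\"obius maps of $[0,1]$.

\medskip
{\bf Remark 1.2.} We take as known the existence of the solution, which the
statement of the theorem presupposes, and textbook facts on linear parabolic
equations. No lemma of \cite{KS} is used, but several ideas are borrowed.
Proposition~\ref{comp} is a variant of the $L^1$ arguments in
\cite[Theorem~3.1]{BKLN} and \cite[Proposition~3.1]{KS}. The passage to four
dimensions in Lemma~\ref{reg} is found in \cite{BCKSV} and serves the same purpose in
\cite[Lemma~3.2]{KS}. Barriers linear in $x$, and the absorption of time shifts into
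the error, also come from \cite{KS}. That a stationary subsolution generates an
increasing solution is classical \cite{Sat}. Identity \eqref{virial} is of virial
type and we claim no novelty for it: as we recall, a weighted $L^1$ estimate of this
kind is behind the $O(1/t)$ bound of \cite[Proposition~3.2]{BKLN}. In the whole plane
it is likewise a moment that selects the concentration scale; see \cite{BC} and the
references there.

\medskip
Section~2 states the results. Section~3 treats comparison and regularity and
introduces the increasing solutions. Section~4 determines their shape
(Subsection~4.1) and their rate (Subsection~4.2), and then concludes
(Subsection~4.3).

\section{Main results}
We study the problem
\begin{equation}\label{P}
\begin{cases}
\PP u:=u_t-xu_{xx}-2uu_x=0,& 0<x<1,\ t>0,\\
u(0,t)=0,\quad u(1,t)=1,& t>0,\\
u(x,0)=u_0(x),& 0\le x\le1,
\end{cases}
\end{equation}
under the hypotheses of \cite{KS}:
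\begin{equation}\label{H}
\begin{gathered}
u_0\in C([0,1])\text{ is nondecreasing},\qquad u_0(0)=0,\qquad u_0(1)=1,\\
u_0(x)\le Kx\ \text{ on $[0,1]$ for some }K\ge1.
\end{gathered}
\end{equation}
Our starting point is the same as there. By the existence theory of \cite{BKLN}, in
the form recalled in \cite[Section~2]{KS}, for such data \eqref{P} has a unique
global solution, and
\begin{equation}\label{class}
u\in C\bigl([0,1]\times[0,\infty)\bigr)\cap C^{2,1}\bigl((0,1]\times(0,\infty)\bigr),
\qquad 0\le u\le1,\qquad u_x\ge0.
\end{equation}
Throughout the paper,
\[
A(t)=\exp\Bigl[\frac52+\sqrt{2t}\Bigr],\qquad \delta(t)=t^{-1/2}\log t.
\]

\begin{thm}[Kavallaris and Souplet {\cite[Theorem~2.1]{KS}}]\label{main}
Assume \eqref{H} and let $u$ solve \eqref{P}. Then
$u_x\in C([0,1]\times(0,\infty))$ and, as $t\to\infty$,
\begin{align}
1-u(x,t)&=\frac{1-x+O(\delta(t))}{1+A(t)x}
\quad\text{uniformly for }x\in[0,1],\label{profile}\\
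u_x(0,t)&=A(t)\bigl(1+O(\delta(t))\bigr).\label{slope}
\end{align}
\end{thm}

\begin{cor}[{\cite[Corollary~2.2(ii)]{KS}}]\label{L1}
Under the same assumptions, as $t\to\infty$,
\[
\|1-u(\cdot,t)\|_{L^1(0,1)}=\bigl(1+O(\delta(t))\bigr)\frac{\sqrt{2t}}{A(t)}.
\]
\end{cor}

A few more lines give the next term in \eqref{slope}, which we have not found in the
literature. It shows that the error in \eqref{slope} cannot be reduced.

\begin{prop}\label{sharp}
Under the same assumptions, as $t\to\infty$,
\[
u_x(0,t)=A(t)\Bigl(1-\frac7{24}\,\frac{\log t}{\sqrt{2t}}+O(t^{-1/2})\Bigr).
\]
\end{prop}

\section{Preliminaries}

\subsection{Comparison principle}

\begin{prop}\label{comp}
Let $f,g$ be continuous on $Q=[0,x_0]\times[t_0,t_1]$ and nondecreasing in $x$.
Suppose that in $(0,x_0)\times(t_0,t_1]$ they are of class $C^{2,1}$ and satisfy
$\PP f\le\PP g$. If $f\le g$ for $t=t_0$ and for $x\in\{0,x_0\}$, then $f\le g$
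in~$Q$.
\end{prop}

\begin{proof}
For $\eps>0$, the function $z=f-g-\eps$ satisfies
\[
z_t\le\bigl(xz_x+(f+g-1)z\bigr)_x+\eps(f+g)_x,
\]
and $\{z\ge0\}$ is a compact subset of $(0,x_0)\times(t_0,t_1]$. Hence
$\int_0^{x_0}z_+\,dx$ is Lipschitz in $t$, vanishes at $t_0$, and has derivative
$\int_{\{z>0\}}z_t\,dx$ for a.e.\ $t$. If $(\alpha,\beta)$ is a component of
$\{z(\cdot,t)>0\}$, then $z=0$ at both ends and $z_x(\alpha,t)\ge0\ge z_x(\beta,t)$.
So the first term on the right has a nonpositive integral over each component. Since
$(f+g)_x\ge0$, the second contributes at most $\eps[f+g]_0^{x_0}\le C\eps$ in total.
Thus $\int_0^{x_0}z_+\,dx\le C\eps(t_1-t_0)$, and we let $\eps\to0$.
\end{proof}

\subsection{A criterion for $C^1$ regularity}
In this subsection and the next, $u$ is the solution of \eqref{P} with data
satisfying \eqref{H}.

\begin{lem}\label{reg}
If $u/x$ is bounded on $(0,1]\times(0,T)$, then $u_x$ and $u_t$ are continuous on
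$[0,1]\times(0,T)$, and $u_x(0,t)>0$ for $0<t<T$.
\end{lem}

\begin{proof}
For $y\in\R^4$ with $0<|y|<1$, the bounded function $w(y,t)=|y|^{-2}u(|y|^2,t)$
solves
\[
4w_t-\Delta w=8w^2+4w\,y\cdot\nabla w=\dv F,\qquad F=2yw^2.
\]
The equation $4w_t-\Delta w=\dv F$ holds across $y=0$ in the sense of distributions,
because cutting off a test function in $\{|y|<\eps\}$ produces an error
$O(\eps^{-2}\eps^4)$. We now apply interior regularity for the heat equation
\cite{LSU} three times. As $F$ is bounded, $w$ is locally H\"older continuous. Then
$F$ is locally H\"older continuous, hence so is $\nabla w$. Then $\dv F$ is locally
H\"older continuous, hence $w\in C^{2,1}(\{|y|<1\}\times(0,T))$. The strong maximum
principle gives $w>0$. To conclude, note that $u_x=w+\frac12y\cdot\nabla w$ and
$u_t=|y|^2w_t$ at $x=|y|^2$.
\end{proof}

\subsection{Small time estimates}
The function $v=1-u\ge0$ solves $v_t=xv_{xx}+2uv_x$, which is locally uniformly
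parabolic for $x>0$, and $v(0,t)=1$. The strong maximum principle and Hopf's lemma
therefore give
\begin{equation}\label{hopf}
u(x,t)<1\quad\text{and}\quad u_x(1,t)>0,\qquad 0\le x<1,\ t>0.
\end{equation}
We shall use the exact solutions $x/(k-2t)$ of $\PP u=0$, and the M\"obius maps
\[
\phi_a(x)=\frac{ax}{1-x+ax},\qquad a>0.
\]

\begin{lem}\label{small}
Let $\tau=1/(8K)$. Then $u\le2Kx$ for $t\le2\tau$, and there are $a,b>0$ such that
$\phi_a\le u(\cdot,\tau)\le\phi_b$.
\end{lem}

\begin{proof}
Comparison with $x/(K^{-1}-2t)$ gives the first claim. By Lemma~\ref{reg} and
\eqref{hopf}, the function
\[
\frac{u(x,\tau)}{x}\cdot\frac{1-x}{1-u(x,\tau)}
\]
extends to a positive continuous function on $[0,1]$. Since
$\phi_a/(1-\phi_a)=ax/(1-x)$, we may take for $a$ and $b$ its minimum and its
maximum.
\end{proof}

\subsection{Solutions increasing in time}
We have $\min(a,1)x\le\phi_a\le\max(a,1)x$, and $\phi_a$ satisfies \eqref{H}. Let
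$U^a$ be the solution of \eqref{P} with initial datum $\phi_a$.

\begin{lem}\label{mono}
Let $u=U^a$ and $\sigma=\frac12\max(1,1/a)$. Then $u_t\ge0$, and $u/x$ is bounded on
bounded time intervals, so that Lemma~\ref{reg} applies for every $T$. Moreover, for
$0<x<1$ and $t>0$,
\begin{equation}\label{twoslopes}
u_x(0,t)\le\frac{u(x,t)}{x(1-u(x,t))},\qquad u_x(0,t+\sigma)\ge\frac{u(x,t)}{x}.
\end{equation}
\end{lem}

\begin{proof}
Since $\PP\phi_a=-2ax(1-x+ax)^{-3}\le0$, comparison gives $u(\cdot,k)\ge u(\cdot,0)$
for all $k>0$. A second comparison gives $u(\cdot,t+k)\ge u(\cdot,t)$. Thus
$u_t\ge0$.

The flux $J=xu_x-u(1-u)$ satisfies $J_x=u_t\ge0$, and $J\ge-u\to0$ as $x\to0$. Hence
$J\ge0$. For $G=u/(x(1-u))$ this yields $G_x=J/(x(1-u))^2\ge0$. In particular
\[
u(x,t)/x\le u(x,T)/x\le G(\tfrac12,T),\qquad 0<x\le\tfrac12,\ t\le T,
\]
which proves the boundedness of $u/x$. Also $u_x(0,t)=G(0+,t)\le G(x,t)$.

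For the last inequality, fix $(x_0,t_0)$ and let $p=u(x_0,t_0)/x_0$. Since
$u\ge\phi_a\ge x/(2\sigma)$, we have $t_1:=t_0+\sigma-1/(2p)\ge t_0$. The slope of
the exact solution $x/(2(t_0+\sigma-t))$ increases from $1/(2\sigma)$ at $t_0$ to $p$
at $t_1$. As $u_t\ge0$, this solution lies below $u$ on the parabolic boundary of
$[0,x_0]\times[t_0,t_1]$, hence inside. Therefore
$u_x(0,t_0+\sigma)\ge u_x(0,t_1)\ge p$.
\end{proof}

\section{Proof of the main results}
In Subsections 4.1 and 4.2 we fix $a>0$ and write $u=U^a$ and $v=1-u$. All $O$'s
refer to $t\to\infty$ and are uniform in $x$.

\subsection{Shape of an increasing solution}
Define
\[
I(x,t)=\int_0^xv^2(\xi,t)\,d\xi,\qquad m(t)=I(1,t),\qquad L=\log\frac1m,\qquad
r=xv-I+mx.
\]
Note that $I>0$ for $x>0$. We have $r_x=m-J$, with $J$ the flux above, so
\[
r_{xx}=v_t\le0,\qquad r(0,t)=r(1,t)=0,\qquad r_x(0,t)=m.
\]
Thus $r(\cdot,t)\in C^2([0,1])$ is concave, and it lies between its chord and its
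tangent at~$0$:
\begin{equation}\label{r}
0\le r\le mx.
\end{equation}

Next, let $\psi(x)=x\log\frac1x-\frac12x(1-x)$. This is the solution of
$\psi''=-(1-x)/x$ that vanishes at $0$ and $1$. From
$1-x\le\log\frac1x\le\frac{1-x}x$ we get $0<\psi\le1-x$ on $(0,1)$. Set
\begin{align*}
M&=\int_0^1(1-x)\,v\,dx,& N&=\int_0^1\psi\,v\,dx,\\
E&=\int_0^1(1-x)\,\frac rx\,dx,& R&=\int_0^1\psi\,\frac rx\,dx.
\end{align*}
By \eqref{r},
\begin{equation}\label{RE}
0\le R\le E\le m.
\end{equation}
Multiplying $v_t=r_{xx}$ by $1-x$ and by $\psi$, and integrating by parts twice, we
obtain
\begin{equation}\label{moments}
M'=-m,\qquad N'=-E.
\end{equation}
(The boundary term $\psi'r$ vanishes at $x=0$ by \eqref{r}.) The function $m$ is
nonincreasing because $v_t\le0\le v$, and it is integrable because $M'=-m$ and
$M\ge0$. Hence $m\to0$ and $L\to\infty$.

\begin{lem}\label{shape}
For $0<x\le1$,
\begin{equation}\label{v}
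v=\frac m{x+m}\bigl(1+O(mL)\bigr)-m+\frac rx.
\end{equation}
Consequently,
\begin{align}
M&=m\bigl(L-\tfrac32\bigr)+E+O(m^2L^2),\label{M}\\
N&=\tfrac7{12}m+R+O(m^{3/2}).\label{N}
\end{align}
\end{lem}

\begin{proof}
Let $q=I/x$. By definition $v=q-m+r/x$, so $0\le q-v\le m$ by \eqref{r}. The function
$h=1/x+1/m-1/I$ equals $1$ at $x=1$ and satisfies
\[
0\le-h_x=\frac{q^2-v^2}{I^2}\le\frac{2mq}{I^2}=\frac{2m}{xI}.
\]
Hence $h\ge1$, so $1/I\le1/x+1/m$, and then $-h_x\le2m/x^2+2/x$. We integrate over
$(x,1)$ and use $x\log\frac1x=xL+x\log\frac mx\le xL+m$. Once $L\ge1$, this gives
\[
0\le xh\le x+2m+2x\log\tfrac1x\le4L(x+m).
\]
Therefore
\[
\frac1q=\frac{x+m}m-xh=\frac{x+m}m\bigl(1+O(mL)\bigr),
\]
which proves \eqref{v}.

Integrating \eqref{v} against $1-x$ gives \eqref{M}, because
\[
\int_0^1\frac{1-x}{x+m}\,dx=(1+m)\log\Bigl(1+\frac1m\Bigr)-1=L-1+O(mL).
\]
Integrating it against $\psi$ gives \eqref{N}, because $\int_0^1\psi/x\,dx=\frac34$,
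$\int_0^1\psi\,dx=\frac16$, $0\le\frac1x-\frac1{x+m}\le m^{1/2}x^{-3/2}$, and
$\psi x^{-3/2}$ is integrable.
\end{proof}

\subsection{Determination of the rate}

\begin{lem}\label{rate}
We have $L=\frac52+\sqrt{2t}+O(\delta)$, that is, $1/m=A\,(1+O(\delta))$.
\end{lem}

\begin{proof}
{\it Step 1.} {\bf A differential equation for the scale.}
The function $(s+1)e^{-s-5/2}$ has negative derivative for $s>0$ and tends to $0$ at
infinity, while $0<M\to0$ by \eqref{M}. So, for large $t$, the relation
\[
M=(s+1)e^{-s-5/2}
\]
defines a $C^1$ function $s(t)\to\infty$. Put $d=s+\frac52-L$. Then $M'=-m$ and
\eqref{M} read
\begin{equation}\label{sd}
ss'=e^d,\qquad \frac Mm=(s+1)e^{-d}=L-\frac32+\theta,
\end{equation}
where $\theta=E/m+O(mL^2)$ is bounded by \eqref{RE}. Taking logarithms, we find
\[
s+\frac52-L=d=\log\frac{s+1}{L+O(1)}.
\]
This shows first that $s\sim L$, and then that $d\to0$. Since $L-\frac32=s+1-d$, the
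second relation in \eqref{sd} gives
\[
\theta=(s+1)(e^{-d}-1)+d=-sd\,\bigl(1+O(d)\bigr).
\]
Hence $d=O(1/L)$ and $e^d=1-(\theta/s)(1+O(1/L))$. As $M/m=s+O(1)$, we arrive at
\begin{equation}\label{ode}
ss'=1-\frac EM\bigl(1+O(1/L)\bigr)+O(mL).
\end{equation}

{\it Step 2.} {\bf Integration.}
Since $ss'=e^d\to1$, we have $L\sim s\sim\sqrt{2t}$. In particular $mL=Le^{-L}$ is
integrable at infinity. By \eqref{moments},
\begin{equation}\label{EM}
0\le\frac EM=-\Bigl(\frac NM\Bigr)'+\frac{Nm}{M^2}.
\end{equation}
Here $M\sim mL$ and $N=O(m)$, by \eqref{M}, \eqref{N} and \eqref{RE}. So $N/M\to0$
and $Nm/M^2=O(L^{-2})=O(1/t)$, whence $\int_1^tE/M=O(\log t)$. Integrating
\eqref{ode} gives $s^2=2t+O(\log t)$, that is, $s=\sqrt{2t}+O(\delta)$. Finally,
$L=s+\frac52-d$ with $d=O(t^{-1/2})$.
\end{proof}

\begin{lem}\label{remainder}
We have $\max_{[0,1]}r(\cdot,t)=O(\delta m)$.
\end{lem}

\begin{proof}
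By \eqref{N}, the inequality $R\le E=-N'$ and Lemma~\ref{rate}, there is $C>0$ such
that, for large $t$,
\[
N'+N\le\tfrac7{12}m+O(m^{3/2})\le\bigl(\tfrac7{12}+C\delta\bigr)/A.
\]
The function $B=(\frac7{12}+(C+1)\delta)/A$ satisfies
$B'=O(t^{-1/2})/A=o(\delta)/A$. Hence $(N-B)'+(N-B)\le0$ for large $t$, and
\[
N\le B+O(e^{-t})=\tfrac7{12}m+O(\delta m).
\]
Going back to \eqref{N}, we get $R=O(\delta m)$. On the other hand, $r$ is concave
and nonnegative, so $r\ge x(1-x)\max r$. Thus
$R\ge\max r\int_0^1(1-x)\psi\,dx$, and the lemma follows.
\end{proof}

\subsection{Proofs of Theorem~\ref{main}, Corollary~\ref{L1} and
Proposition~\ref{sharp}}

\begin{proof}[Proof of Theorem~\ref{main}]
Multiplying $A$ by $1+O(\delta)$ multiplies $1+Ax$ by $1+O(\delta)$, uniformly in
$x$, and so does not affect \eqref{profile} or \eqref{slope}. Since
$A(t+k)=A(t)(1+O(t^{-1/2}))$ for fixed $k$, both estimates are invariant under time
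shifts.

Consider first $u=U^a$. Multiplying \eqref{v} by $1+x/m$ and using \eqref{r}, we get
\[
\Bigl(1+\frac xm\Bigr)(1-u)=1-x+\frac rm+O(mL),\qquad 0\le x\le1.
\]
By Lemmas \ref{rate} and \ref{remainder}, this is \eqref{profile}. At the point
$x=m^{3/2}$, \eqref{v} and \eqref{r} give $u=m^{1/2}+O(mL)$. At this point, both
right-hand sides in \eqref{twoslopes} are therefore equal to
\begin{equation}\label{centre}
m^{-1}\bigl(1+O(m^{1/2}L)\bigr),
\end{equation}
and \eqref{slope} follows from Lemma~\ref{rate}.

Now let $u_0$ be any datum satisfying \eqref{H}. By Lemma~\ref{small} and comparison,
\begin{equation}\label{trap}
U^a(x,t-\tau)\le u(x,t)\le U^b(x,t-\tau),\qquad 0\le x\le1,\ t\ge\tau.
\end{equation}
Together with Lemmas \ref{small} and \ref{mono}, this shows that $u/x$ is bounded on
bounded time intervals. So $u_x\in C([0,1]\times(0,\infty))$ by Lemma~\ref{reg}. The
three functions in \eqref{trap} vanish at $x=0$, so their slopes there are ordered in
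the same way. Hence \eqref{profile} and \eqref{slope} pass from $U^a$ and $U^b$
to~$u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{L1}]
The integral of \eqref{profile} over $(0,1)$ equals
\[
\bigl(1+O(\delta)\bigr)A^{-1}\log(1+A)+O(A^{-1}),
\]
and $\log(1+A)=\sqrt{2t}+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $u=U^a$. By Lemmas \ref{shape}--\ref{remainder} we now know that
$N=\frac7{12}m(1+O(\delta))$ and $M=m\sqrt{2t}\,(1+O(\delta))$. So
$Nm/M^2=\frac7{24t}(1+O(\delta))$, and \eqref{EM} gives
\[
\int_1^t\frac EM=\frac7{24}\log t+O(1).
\]
In particular $\int_t^{2t}E/(ML)=O(t^{-1/2})$, so $E/(ML)$ is integrable at infinity.
Integrating \eqref{ode} again, we obtain $s^2=2t-\frac7{12}\log t+O(1)$, and therefore
\[
L=\frac52+\sqrt{2t}-\frac7{24}\,\frac{\log t}{\sqrt{2t}}+O(t^{-1/2}).
\]
The claim follows as above, from \eqref{twoslopes} and \eqref{centre} for $U^a$ and
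from \eqref{trap} in general, since these steps cost only factors $1+O(t^{-1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKLN} P. Biler, G. Karch, Ph. Lauren\c cot and T. Nadzieja,
\emph{The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in a
disc}, Topol. Methods Nonlinear Anal. \textbf{27} (2006), 133--147.

\bibitem{BN} P. Biler and T. Nadzieja,
\emph{Existence and nonexistence of solutions for a model of gravitational
interaction of particles, I}, Colloq. Math. \textbf{66} (1994), 319--334.

\bibitem{BCM} A. Blanchet, J. A. Carrillo and N. Masmoudi,
\emph{Infinite time aggregation for the critical Patlak-Keller-Segel model in
$\R^2$}, Comm. Pure Appl. Math. \textbf{61} (2008), 1449--1481.

\bibitem{BCKSV} M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel and
S. C. Venkataramani, \emph{Diffusion, attraction and collapse}, Nonlinearity
\textbf{12} (1999), 1071--1098.

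\bibitem{BC} F. Buseghin and C. Collot,
\emph{Determination of the long-time dynamics for the 2D Keller-Segel equation at
critical mass}, preprint (2026), arXiv:2606.20866.

\bibitem{DDDMW} J. D\'avila, M. del Pino, J. Dolbeault, M. Musso and J. Wei,
\emph{Existence and stability of infinite time blow-up in the Keller-Segel system},
arXiv:1911.12417.

\bibitem{GM} T.-E. Ghoul and N. Masmoudi,
\emph{Minimal mass blowup solutions for the Patlak-Keller-Segel equation},
Comm. Pure Appl. Math. \textbf{71} (2018), 1957--2015.

\bibitem{KS} N. I. Kavallaris and Ph. Souplet,
\emph{Grow-up rate and refined asymptotics for a two-dimensional Patlak-Keller-Segel
model in a disk}, SIAM J. Math. Anal. \textbf{40} (2009), 1852--1881;
arXiv:0804.4549.

\bibitem{KeS} E. F. Keller and L. A. Segel,
\emph{Initiation of slime mold aggregation viewed as an instability},
J. Theoret. Biol. \textbf{26} (1970), 399--415.

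\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva,
\emph{Linear and Quasilinear Equations of Parabolic Type},
Amer. Math. Soc., Providence, RI, 1968.

\bibitem{OSS} H. Ohtsuka, T. Senba and T. Suzuki,
\emph{Blowup in infinite time in the simplified system of chemotaxis},
Adv. Math. Sci. Appl. \textbf{17} (2007), 445--472.

\bibitem{Pat} C. S. Patlak,
\emph{Random walk with persistence and external bias},
Bull. Math. Biophys. \textbf{15} (1953), 311--338.

\bibitem{Sat} D. H. Sattinger,
\emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems},
Indiana Univ. Math. J. \textbf{21} (1972), 979--1000.

\bibitem{SC} C. Sire and P.-H. Chavanis,
\emph{Thermodynamics and collapse of self-gravitating Brownian particles in $D$
dimensions}, Phys. Rev. E \textbf{66} (2002), 046133.

\end{thebibliography}

\end{document}
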